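\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cand}{\mathtt{cand}}
\newcommand{\dep}{\mathtt{dep}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\known}{\mathtt{known}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ray Shooting amid Few Convex Polytopes in Near-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ray shooting amid $k$ possibly intersecting convex polytopes in $\R^3$ with $n$ facets in total. For arbitrary rays, the known data structures with poly-logarithmic query time use space at least quadratic in $n$, even if $k$ is a very small power of $n$. Near-linear space was known only for restricted families of rays.

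We present a data structure that answers queries with arbitrary rays in $O(\log n)$ time and uses $O(n^{1+\eps}k^8)$ space and expected preprocessing time. A variant uses $O(n^{1+\eps}k^5)$ space and has poly-logarithmic query time. Both structures can also report the polytopes that meet a query segment or line. The proof shows that the positions of one segment in many Dobkin--Kirkpatrick hierarchies can always be covered by a constant number of small precomputed sets.
\end{abstract}

\section{Introduction}
A ray shooting query asks for the first point at which a ray meets a fixed scene. Lines in $\R^3$ have four degrees of freedom, and the known structures with logarithmic query time for $n$ triangles need about $n^4$ space. Many scenes, however, consist of a few convex objects with many facets each. In this paper the scene consists of $k$ solid convex polytopes $P_1,\ldots,P_k$ with $n$ facets in total. The polytopes may intersect, and a query asks for the first point of a ray that belongs to $\bigcup_j P_j$.

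Searching each polytope separately takes $O(n)$ space and $O(k\log n)$ time~\cite{DK90}. We show that the factor $k$ can be removed from the query time while the space stays near-linear in $n$ and polynomial in $k$.

\paragraph{Previous and Related Work.}
De Berg et al.~\cite{BHO94} answer ray shooting queries amid $n$ arbitrary triangles in $O(\log n)$ time with $O(n^{4+\eps})$ space and preprocessing time. Ezra and Sharir~\cite{ES22} obtain $O(n^{1/2+\eps})$ query time with $O(n^{3/2+\eps})$ space. For $k$ convex polytopes, Agarwal and Sharir~\cite{AS96} achieve $O(\log^2 n)$ query time with $O((nk)^{2+\eps})$ space. To our knowledge this is still the best space bound for poly-logarithmic queries with arbitrary rays.

Kaplan, Rubin, and Sharir~\cite{KRS09} reduce the space to $n\,(k\log n)^{O(1)}$ when the line of the ray must meet a fixed line, or be orthogonal to one. Such lines have three degrees of freedom, and their work leaves the unrestricted case open. One obstacle is that the arrangement of tangent lines has complexity $\Theta(n^2k^2)$ in the worst case~\cite{B07}, so a near-linear structure cannot store its cells.

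The problem is a form of iterated search. Fractional cascading~\cite{CG86} solves such problems for sorted lists, but Chazelle and Liu~\cite{CL04} show that its analogue for planar subdivisions needs almost quadratic space on a pointer machine. Afshani, Nekrich, and Staals~\cite{ANS25} show that convexity overcomes this barrier when the query is a \emph{point} in $\R^3$.

\paragraph{Our Results.}
We consider \emph{multiple hierarchy searching}: given a segment, find its position in the Dobkin--Kirkpatrick hierarchy of every $P_j$. The answer is returned as a few pointers to stored sets. For every fixed $\eps>0$ we obtain the following bounds.\\
1. Queries take $O(\log n)$ time, with $O(n^{1+\eps}k^8)$ space and expected preprocessing time (Theorem~\ref{thm:main}).\\
2. Queries take $O(\log n\,\log^{O(1/\eps)}k)$ time, with $O(n^{1+\eps}k^5)$ space (Theorem~\ref{thm:small}). We claim no preprocessing bound for this variant.

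\paragraph{Applications.}
The same bounds hold for ray shooting with arbitrary rays (Theorem~\ref{thm:ray}). They also hold for reporting the polytopes met by a segment or a line, with the output size added to the query time. For any fixed $\gamma>0$, the first result improves both the space and the query time of~\cite{AS96} when $k\le n^{1/6-\gamma}$. The second improves the space when $k\le n^{1/3-\gamma}$. We do not improve the space for $k\ge n^{1/3}$, and our bounds contain a factor $n^\eps$ where the restricted structures of~\cite{KRS09} have a poly-logarithmic one.

\medskip
We work in the real RAM model. Input polytopes are bounded and have nonempty interior; general position is not assumed. All query bounds are worst-case. Throughout, $\delta$ is a sufficiently small constant multiple of $\eps$, $\rho=n^\delta$, and $D=\lceil 1/\delta\rceil+1$. We assume that $n$ is large in terms of $\delta$. Constant factors may depend on $\delta$, but \emph{the exponent in $\rho^{O(1)}$ is always an absolute constant}.

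\section{Main Idea}
Consecutive polytopes of a Dobkin--Kirkpatrick hierarchy differ by pockets of constant complexity. The \emph{label} of a segment is the deepest pocket that it reaches, and it tells us whether the segment meets the polytope. Suppose we know the labels for an inner and an outer simplification of a polytope, each smaller by a factor of $\rho$. Then only $\rho^{O(1)}$ candidates remain for the label in the polytope itself. Labels can therefore be found in $D$ rounds. The interplay of inner and outer hierarchies goes back to Chazelle~\cite{Ch92} (see also~\cite{BL15}), and a tree of repeated inner and outer simplifications is used in~\cite{ANS25}.

The difficulty is to perform a round for all $k$ polytopes at once. Two labels of a line can be independent: for two cylinders with skew axes, quadratically many pairs occur. We prove that \emph{many} labels cannot be pairwise independent. For a suitable constant $t$, among any $t$ labels of a segment, one belongs to a short list attached to another. It follows that all $k$ labels are covered by $O(1)$ small groups, taken from a fixed family of $O(n)$ groups. For each group we can afford a standard structure of quartic size.

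The dependence has a geometric reason. Given three labels, we move the line without changing them until it lies in one of $O(1)$ planes, or passes through one of $O(1)$ points, determined by one of the three. Consider the first case; the second is its polar. Inside the plane, the line acts like a common tangent of the other two polytopes. A fixed tetrahedron can separate the two contact points for only a constant number of essentially different common tangents. We use hierarchical covers by tetrahedra, together with Ramsey's theorem, to find three labels for which a separating tetrahedron is known in advance, up to $\rho^{O(1)}$ choices.

\section{Multiple Hierarchy Searching}
\label{sec:search}
\paragraph{Overview.}
We first define labels and their candidates, and state the dependence among labels as Property~\ref{prop:dep}. We then derive the data structure from this property, whose proof is given in Section~\ref{sec:dep}.

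\paragraph{Pockets.}
Let $N(v)$ denote the set of neighbors of a vertex $v$. We use two elementary facts about a convex polytope and an affine function $y$.
\begin{itemize}
\item[(F1)] The vertices with $y>0$ induce a connected graph, and so do those with $y\ge0$. By polarity, the facets whose inequalities a point violates are connected through shared edges.
\item[(F2)] If $v$ is the only vertex with $y>0$, then every point $x$ of the polytope with $y(x)>0$ lies in $\conv(\{v\}\cup N(v))$. Indeed, $x=v+\sum_{w\in N(v)}c_w(w-v)$ with $c_w\ge0$, and $0<y(x)\le y(v)(1-\sum c_w)$.
\end{itemize}

A \emph{step} is a pair $K\subset K^+$ of bounded, full-dimensional polytopes of one of two kinds.
\begin{itemize}
\item In an \emph{inner step}, $I$ is a set of pairwise nonadjacent vertices of $K^+$ of degree at most $11$, and $K$ is the hull of the other vertices. Each $v\in I$ defines a \emph{pocket}, with $T_v=\conv(\{v\}\cup N(v))$ and $B_v=\conv N(v)$.
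\item In an \emph{outer step}, $I$ is a set of facets of $K$ with at most $11$ edges each, no two sharing an edge, and $K^+$ is the intersection of the halfspaces of the other facets. Each $f\in I$ defines a pocket. Here $T_f$ is the intersection of the halfspaces of the neighbors of $f$, and $B_f$ is the part of $T_f$ in the halfspace of $f$.
\end{itemize}
A \emph{probe} is a point, a closed segment, or a line. It \emph{lies in} pocket $u$ if it meets $T_u$ and misses $B_u$.

\begin{lemma}\label{lem:step}
A probe $s$ lies in a pocket of a step if and only if it meets $K^+$ and misses $K$. This pocket is unique, and every point of $s\cap K^+$ lies in it.
\end{lemma}
\begin{proof}
Consider an inner step. If $s$ lies in $v$, choose $y$ positive on $s$ and negative on $B_v$. Then $y(v)>0$, and by (F1) $y$ is negative at all other vertices of $K^+$. So $s$ misses $K$ and all other sets $T_{v'}$. Conversely, if $s$ meets $K^+$ and misses $K$, choose $y$ positive on $s$ and negative on $K$. By (F1) exactly one vertex $v$ has $y>0$, and $v\in I$. By (F2), $s\cap K^+\subset T_v$.

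Consider an outer step. If $s$ lies in $f$, a point of $s\cap T_f$ violates $f$ and none of its neighbors, so it violates only $f$. Thus $s$ meets $K^+$ and all other sets $B_{f'}$, and it misses $K\subset B_f$. Conversely, let $s$ miss $K$ and let $x\in s\cap K^+$. By (F1), $x$ violates exactly one facet $f$, and $f\in I$. Hence $x\in T_f$. If $s$ had a point in $B_f$, it would meet the plane of $f$ inside $T_f$, that is, in $f\subset K$. So both $s$ and $x$ lie in $f$.
\end{proof}

\paragraph{Hierarchies.}
Call a polytope \emph{small} if its size is below a suitable absolute constant. Any other polytope has an inner step that removes a constant fraction of its vertices, and an outer step that removes a constant fraction of its facets. Both can be found in linear time~\cite{DK90}. We retain $O(1)$ suitable vertices or facets to keep the result full-dimensional and bounded.

Obtain $K^\inn$ from $K$ by inner steps, stopping when the size has dropped by a factor of $\rho$ or the polytope is small. This takes $O(\log\rho)$ steps. Define $K^\out$ likewise with outer steps. If $K$ is small, then $K^\inn=K^\out=K$. The \emph{hierarchy} $H(K)$ consists of all steps along the chain
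\[
K_{\min}\subseteq\cdots\subseteq (K^\inn)^\inn\subseteq K^\inn\subseteq K\subseteq K^\out\subseteq (K^\out)^\out\subseteq\cdots\subseteq K_{\max},
\]
where $K_{\min}$ and $K_{\max}$ are small. We add two \emph{trivial} pockets: an inner one with $(T,B)=(K_{\min},\emptyset)$ and an outer one with $(T,B)=(\R^3,K_{\max})$. There are $O(\log n)$ steps, and the number of pockets is linear in the size of $K$.

By Lemma~\ref{lem:step}, a probe lies in exactly one pocket of $H(K)$, which we call its \emph{label}. The probe meets $K$ if and only if its label is inner.

\begin{lemma}\label{lem:cand}
For each pocket $u$ of $H(K^\inn)$ or $H(K^\out)$ we can compute, in $\rho^{O(1)}$ time, a set $\cand(u)$ of $\rho^{O(1)}$ pockets of $H(K)$ such that the following holds. If a probe has labels $u$ in $H(K^\inn)$ and $u'$ in $H(K^\out)$, then its label in $H(K)$ belongs to $\cand(u)\cup\cand(u')$.
\end{lemma}
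\begin{proof}
Inner pockets of $H(K^\inn)$ and outer pockets of $H(K^\out)$ are also pockets of $H(K)$; for them let $\cand(u)=\{u\}$. This handles probes that meet $K^\inn$ or miss $K^\out$.

For an outer pocket $u$ of $H(K^\inn)$, let $\cand(u)$ consist of the pockets $v$ between $K^\inn$ and $K$ with $T_v\not\subset B_u$. A probe that meets $K$ and misses $K^\inn$ has labels $u,v$ of this form. Symmetrically, for an inner pocket $u$ of $H(K^\out)$, take the pockets $f$ between $K$ and $K^\out$ with $T_u\not\subset B_f$. These two definitions are polar to each other, so it suffices to analyze the first.

The complement of $B_u$ is a union of $O(1)$ open halfspaces $h$ disjoint from $K^\inn$. Fix one. Let $K^\inn=K_0\subset K_1\subset\cdots\subset K_m=K$ be the steps, and let $S_i$ be the sum of the degrees of the vertices of $K_i$ in $h$. Then $S_0=0$.

Let $w$ be a vertex of $K_i$. An edge of $K_{i+1}$ from $w$ to another vertex of $K_i$ is an edge of $K_i$. An edge from $w$ to a new vertex $v$ meets $K_i$ only in $w$, so $v$ violates a facet of $K_i$ at $w$. By (F1) each facet is violated by at most one new vertex. Hence the number of new neighbors of $w$ is at most its degree in $K_i$. Again by (F1), either $h$ contains at most one new vertex, or every new vertex in $h$ has an old neighbor in $h$. Therefore
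\[
S_{i+1}\le 2S_i+11\max(1,S_i),
\]
and $S_i\le 13^i=\rho^{O(1)}$. If $T_v$ meets $h$, then $v$ is in $h$ or has a neighbor in $h$, which gives the size bound. The vertices of $K_i$ in $h$ are found by an $O(\log n)$ time extreme-vertex query~\cite{DK90} and a graph search.
\end{proof}

Now consider any $k$ hierarchies with $O(n)$ pockets in total. Pockets of different hierarchies are regarded as distinct.

\begin{property}\label{prop:dep}
There is a constant $t=t(\delta)\ge3$ for which the following holds. For every set $J$ of three hierarchies and every pocket $u$ in them, one can choose a set $\dep_J(u)$ of $\rho^{O(1)}$ pockets, so that any $t$ labels of one segment include three distinct labels $u,v,w$ with $v\in\dep_J(u)$, where $J$ consists of the hierarchies of $u$, $v$, and $w$.
\end{property}

\paragraph{Testing a Set of Pockets.}
Fix a box that contains all $P_j$ in its interior. Query segments are clipped to this box. The next lemma is a standard multi-level construction, in the style of~\cite{BHO94}.

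\begin{lemma}\label{lem:test}
For $m=O(n)$ pockets we can build, in $m^4\rho^{O(1)}$ space and expected time, a structure with explicitly stored \emph{canonical sets} of pockets. Given a segment $s$, it returns in $O(\log n)$ time $O(1)$ canonical sets whose union is the set of pockets in which $s$ lies. For each canonical set, some segment lies in all of its pockets.
\end{lemma}
\begin{proof}
Clip $T_u$ and $B_u$ to the box. By Helly's theorem on the line, a segment $ab$ meets a polytope $C$ if and only if its line meets $C$ and no defining halfspace of $C$ excludes both $a$ and $b$. (If $a=b$, take any line through it.) Whether the line meets $C$ is determined by its orientations relative to the lines spanned by the vertices of $C$ and four fixed affinely independent points. So the test for a pocket depends only on the signs of an absolute constant number of linear forms. Each form involves only $a$, only $b$, or only the Pl\"ucker coordinates of the line.

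Consider the first form of every pocket. The space $\R^3$, or the Pl\"ucker quadric, can be covered by $\rho^4\log^{O(1)}\rho$ relatively open simplices, each crossed by at most $m/\rho$ of the corresponding hyperplanes. This takes $m\rho^{O(1)}$ expected time, by random sampling~\cite{HW87} and the zone theorem~\cite{APS93}. A point can be located among the simplices in $O(\log\rho)$ time after $\rho^{O(1)}$ preprocessing~\cite{Ch93}.

For each simplex, recurse on the pockets whose hyperplanes cross it. Split the other pockets into three sets by sign, and build for each set a structure for the next form. After the last form all signs are known, and the pockets that pass the test make up a canonical set. With $i$ forms left, the cost satisfies $W_0(m)=O(m)$ and
\[
W_i(m)\le m\rho^{O(1)}+\rho^4\log^{O(1)}\rho\,\bigl(W_i(m/\rho)+3W_{i-1}(m)\bigr).
\]
The recursion for one form has depth at most $D$. Hence $W_i(m)=m^4\rho^{O(1)}$, and a query visits $O(1)$ nodes. Whether some segment reaches a given canonical set is a semialgebraic question of constant size. We delete the sets that no segment reaches.
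\end{proof}

\paragraph{Groups.}
The construction below uses only the existence of the sets $\dep_J(u)$ and does not compute them.

\begin{lemma}\label{lem:groups}
Let $\cal A$ be a family of sets, each consisting of labels of a single segment. We can construct $O(n)$ \emph{groups} of $k^2\rho^{O(1)}$ pockets each, and for every $A\in\cal A$ a list of $O(1)$ groups that cover $A$. The time is $(nk^3+\sum_{A\in\cal A}|A|)\rho^{O(1)}$.
\end{lemma}
\begin{proof}
Draw an arc from $u$ to every member of every set $\dep_J(u)$. The out-degrees are at most some integer $d=k^2\rho^{O(1)}$, and any $t$ members of a set in $\cal A$ span an arc.

Each pocket $u$ has a \emph{rank}, initially $0$, and for every rank $r$ a group $G(u,r)$, initially $\{u\}$. We process each $A\in\cal A$ for $r=0,1,\ldots$ in turn. Among the members of $A$ of current rank $r$, greedily pick $u_1,u_2,\ldots$ so that $u_j\notin G(u_i,r)$ for $i<j$. If the process stops before $t$ picks, the groups of the picked pockets cover all these members, and we go to rank $r+1$. Otherwise we perform a \emph{merge}: we add $u_1,\ldots,u_t$ to each of the groups $G(u_i,r)$. Every $u_i$ that has now taken part in $\lceil td\rho\rceil$ merges of rank $r$ is promoted to rank $r+1$. Then we try rank $r$ again.

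Groups only grow, so earlier covers stay valid, and their size is $O(d\rho)$. Let $n_r$ be the number of pockets that ever reach rank $r$. Two pockets take part together in at most one merge of rank $r$, and every merge spans an arc. So there are at most $dn_r$ merges of rank $r$, and
\[
n_{r+1}\le \frac{t\cdot dn_r}{td\rho}=\frac{n_r}{\rho}.
\]
Thus no pocket reaches rank $D$, and each $A$ is covered by at most $tD$ groups. One attempt takes $O(|A|\log n)$ time, where $|A|\le k$. There are $O(1)$ successful attempts per set and $O(dn)$ merges in total.
\end{proof}

\paragraph{Search Procedure.}
For a word $\omega$ of length at most $D$ over $\{\inn,\out\}$, let $P_j^\omega$ be obtained from $P_j$ by applying the operations in $\omega$ from left to right. The pockets of $H(P_1^\omega),\ldots,H(P_k^\omega)$ are called \emph{$\omega$-pockets}. There are $O(n)$ of them.

We build structures for the words in order of decreasing length. If $|\omega|=D$, every $P_j^\omega$ is small, and we apply Lemma~\ref{lem:test} to all $2k$ of the $\omega$-pockets. If $|\omega|<D$, let $\omega'$ be either of its one-letter extensions. Apply Lemma~\ref{lem:groups} to the family of all canonical sets in the structures for $\omega'$. For each resulting group $G$, apply Lemma~\ref{lem:test} to the set $\bigcup_{u\in G}\cand(u)$ of $\omega$-pockets.

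A query with a segment $s$ visits the words in the same order. For each $\omega$ it finds $O(1)$ canonical sets whose union is exactly the set of labels of $s$ among the $\omega$-pockets. For $|\omega|=D$ this is a single query. Otherwise, take the canonical sets found for the two extensions of $\omega$, look up the groups that cover them, and query the structures of these groups. Every pocket returned is a label of $s$. By Lemma~\ref{lem:cand}, every label is returned. The number of canonical sets grows by a constant factor in each of the $D$ rounds, so the total time is $O(\log n)$.

\paragraph{Space Usage and Preprocessing.}
There are $O(1)$ words and $O(n)$ groups per word. The structure of a group takes $k^8\rho^{O(1)}$ space and expected time, and the total also bounds the cost of Lemma~\ref{lem:groups}. Choosing $\delta$ small enough, we obtain the following result.

\begin{theorem}\label{thm:main}
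Let $P_1,\ldots,P_k$ be convex polytopes in $\R^3$ with $n$ facets in total. There is a data structure that finds the labels of a query segment in $H(P_1),\ldots,H(P_k)$, as a union of $O(1)$ stored sets, in $O(\log n)$ time. It uses $O(n^{1+\eps}k^8)$ space and expected preprocessing time.
\end{theorem}

\subsection{Reducing the Space}
Smaller groups suffice if we allow more of them in a cover.

\begin{theorem}\label{thm:small}
For $k\ge2$ there is a data structure of size $O(n^{1+\eps}k^5)$ that finds the labels of a query segment, as a union of $O(\log^{O(1/\eps)}k)$ stored sets, in $O(\log n\,\log^{O(1/\eps)}k)$ time.
\end{theorem}
\begin{proof}
For a pocket $u$ and a hierarchy $H$ other than its own, form a group from $u$ and all sets $\dep_J(u)$ with $H\in J$. This gives $O(nk)$ groups of size $k\rho^{O(1)}$. Their structures take $nk^5\rho^{O(1)}$ space.

Consider $a\ge t$ labels of a segment. By Property~\ref{prop:dep} and double counting, they contain at least $\binom a3/\binom t3\ge(a/t)^3$ ordered triples $(u,v,w)$ such that $v$ is in the group of $u$ and the hierarchy of $w$. So one group contains at least $a/t^3$ of the labels. Repeating this, we cover any canonical set by $O(\log k)$ groups. With these covers, the search procedure queries $O(\log^Dk)$ structures.
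\end{proof}

\section{Dependence among Labels}
\label{sec:dep}
In this section we prove Property~\ref{prop:dep}. The objects defined here are used only in the analysis.

\paragraph{Points and Planes of a Pocket.}
We replace a point $p$ by the vector $(p,1)\in\R^4$, and a polytope by the cone that it generates. We keep the same names, and still speak of vertices, edges, and facets. A \emph{line} is now a two-dimensional subspace $L$. It meets a cone if they share a nonzero vector. Vectors also act as linear forms. The polar of $K$ is $K^\circ=\{y:\ip xy\le0\text{ for all }x\in K\}$. By separation, $L$ misses $K$ if and only if $L^\perp$ meets $\intr K^\circ$.

If $K\subset K^+$ is an inner step, then $(K^+)^\circ\subset K^\circ$ is an outer step in a bounded cross-section, and vice versa. The pockets of the two steps correspond. For a pocket $u$, let $X_u$ be the set of vectors of $\intr K^+$ that lie in $u$. Let $Y_u\subset\intr K^\circ$ be the same set for the polar step. Polarity exchanges $X_u$ with $Y_u$ and $L$ with $L^\perp$, so every statement below has a polar version. By Lemma~\ref{lem:step}, the sets $X_u$ of a step partition $(\intr K^+)\setminus K$, and a line meets at most two of them.

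\begin{lemma}\label{lem:xy}
Let $u$ be a pocket of a step $K\subset K^+$, and let $M=\intr K^+$.
\begin{itemize}
\item[(a)] If $u'\ne u$ is a pocket of the same step, then $\ip xy<0$ for all $x\in X_u$ and $y\in Y_{u'}$.
\item[(b)] $X_u=M\cap\bigcup_i h_i$ for $O(1)$ open halfspaces $h_i$ that miss $K$ and have a common point in $M$. Each \emph{piece} $M\cap h_i$ has $O(1)$ facets.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) we may assume that the step is inner, so that $u$ and $u'$ are vertices. A form $y\in Y_{u'}$ is negative on $K$ and positive at $u'$. By (F1) it is negative at all other vertices of $K^+$, and hence on $T_u\supset X_u$.

For an outer pocket $f$, part (b) holds with the single halfspace that violates $f$. For an inner pocket $v$, take the halfspaces that violate those facets of $K$ which $v$ violates. The normals of these facets are vertices of the closure of $Y_v$, so there are $O(1)$ of them by the outer case. By (F1) and (F2), $M\cap h_i=(\intr T_v)\cap h_i\subset X_v$. Every point of $M\setminus K$ violates a facet of $K$ that some vertex in $I$ also violates, so the pieces exhaust $X_v$. Points of $M$ close to $v$ lie in all $h_i$.
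\end{proof}

We say that $L$ \emph{threads} $u$ if $L$ meets $X_u$ and $L^\perp$ meets $Y_u$. This is an open condition on $L$. Moreover,
\begin{equation}\label{eq:thread}
\text{if $L$ meets $X_u$ and misses $K$, then $L$ threads $u$.}
\end{equation}
Indeed, a form $y\in L^\perp\cap\intr K^\circ$ vanishes at an interior point of $K^+$. So it is outside $(K^+)^\circ$ and belongs to some $Y_{u'}$, and Lemma~\ref{lem:xy}(a) forces $u'=u$.

\paragraph{Removing Degeneracies.}
For each of the finitely many label sets that occur, fix one segment $ab$ that has it. Let $u$ be a nontrivial label of $ab$, in a step $K\subset K^+$. If an endpoint is in $K^+$, it lies in $u$ by Lemma~\ref{lem:step}. Otherwise the line of $ab$ has the same intersection with $K^+$ as the segment, so the line lies in $u$.

Enlarge every step slightly, by a homothety centered at an interior point of its polytope $K$. Points of $K^+$ become interior points, while our finitely many points and lines continue to miss $K$ and to violate the facets they violated. We use the enlarged steps for the rest of this section; we will not need different steps to be nested. By~(\ref{eq:thread}), each fixed segment $ab$ and each of its nontrivial labels $u$ now satisfy
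\begin{equation}\label{eq:cases}
a\in X_u,\qquad\text{or}\qquad b\in X_u,\qquad\text{or}\qquad\text{the line of $ab$ threads $u$.}
\end{equation}

\paragraph{Moving a Line.}
A \emph{trap} for $u$ is a pair $C^-\subset C^+$ of pointed, full-dimensional cones with $O(1)$ facets that satisfies the following condition. If $\Omega$ is the open set of lines that meet $\intr C^+$ and miss $C^-$, then every line in the closure $\overline\Omega$ threads $u$.

\begin{lemma}\label{lem:trap}
For every finite set $F$ of lines that thread $u$, there is a trap for $u$ with $F\subset\Omega$.
\end{lemma}
\begin{proof}
The statement is invariant under polarity, so let $u=v$ be inner. The lines of $F$ meet $\intr T_v$ and miss $B_v$. For a small $\eta>0$ and $w\in N(v)$, put $w'=(1-\eta)w+\eta v$. Choose $v'$ close to $v$ in the interior of the hull of $v$ and the points $w'$.

Suppose that a nonzero form $y$ has $y(v')\ge0$ and $y(w')\le0$ for all $w$. Since $v'$ is an interior point, $y(v)>0$. Hence $y(w)<0$ for all $w\in N(v)$, and $y\in Y_v$ by (F1). The set $Y_v$ is open and the unit sphere is compact, so this implication survives a small perturbation of the points $w'$. Replace each $w'$ by four nearby affinely independent points of $\intr T_v$. Let $C^-$ be generated by these points, and let $C^+$ be generated by $C^-$ and $v'$. If all displacements are small enough, then $F\subset\Omega$.

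A line of $\Omega$ meets $C^+$ and is annihilated by a unit form $y$ with $y\le0$ on $C^-$ and $y(v')\ge0$. Both properties pass to limits. So a line $L\in\overline\Omega$ meets $\intr K^+$, and $L^\perp$ meets $Y_v$. By the polar version of~(\ref{eq:thread}), $L$ threads $v$.
\end{proof}

Since $\overline\Omega$ is compact, a trap keeps these properties under a linear map close to the identity. Given finitely many traps, we may therefore assume that edges of different traps span skew lines. Call a line \emph{special} for a trap if it passes through a vertex, or lies in the plane of a facet, of $C^-$ or $C^+$. The next proof slides a line along a regulus, a familiar device in the study of tangents and transversals~\cite{B07,KRS10}.

\begin{lemma}\label{lem:special}
If three such traps have $\Omega_1\cap\Omega_2\cap\Omega_3\ne\emptyset$, then $Z=\overline\Omega_1\cap\overline\Omega_2\cap\overline\Omega_3$ contains a line that is special for one of them.
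\end{lemma}
\begin{proof}
A non-special line $L$ tangent to one of the cones touches it at a single point, in the relative interior of an edge $e$. Near $L$, the lines that meet $e$ form a smooth hypersurface and are tangent to the cone at $e$. Lines on one side of the hypersurface meet the interior of the cone, and lines on the other side miss the cone.

Let $L\in\partial\Omega_i$ be non-special. Then $L$ is tangent to $C_i^-$ or to $C_i^+$. If it were tangent to both, the edge of $C_i^-$ would lie in the edge of $C_i^+$. The two hypersurfaces and their sides would agree, and no line near $L$ would be in $\Omega_i$. So $L$ is tangent to exactly one of the two cones. Near $L$, the boundary $\partial\Omega_i$ is the corresponding hypersurface.

Suppose that $Z$ has no special line. Choose $L\in Z$ on the largest possible number $m$ of boundaries, say $\partial\Omega_1,\ldots,\partial\Omega_m$. If $m=0$, then $Z$ is open and closed in the connected space of lines, so it contains all lines, a contradiction. Otherwise let $e_1,\ldots,e_m$ be the edges that $L$ touches. Extend their lines to three pairwise skew lines that meet $L$. The transversals of these three lines form a topological circle $R$, which has a line through every point of $e_1$. In particular, $R$ contains a special line.

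Let $R'$ consist of the lines of $R\cap Z$ that lie on $\partial\Omega_i$ and are tangent at $e_i$ for all $i\le m$. This set is closed and contains $L$. It is also open in $R$. For $i\le m$ this follows from the local description above. For $i>m$, lines of $R'$ belong to $\Omega_i$, by the maximality of $m$. Hence $R'=R$, a contradiction.
\end{proof}

\paragraph{Lines in a Fixed Plane.}
A \emph{cell} is an open simplicial cone in $\R^4$. A set \emph{overlaps} a cell $\Delta$ if it meets $\Delta\cup(-\Delta)$.

\begin{lemma}\label{lem:plane}
Fix a plane $b^\perp$ and a cell $\Delta$. Let $v_1,\ldots,v_m$ be distinct pockets of one step, and let $w_1,\ldots,w_m$ be distinct pockets of another. Suppose that for each $i$ a line $L_i\subset b^\perp$ threads $v_i$ and $w_i$, the set $L_i\cap X_{v_i}$ meets $\overline\Delta$, and $X_{w_i}$ does not overlap $\Delta$. Then $m\le16$.
\end{lemma}
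\begin{proof}
Suppose $m\ge17$. Choose
\[
x_i\in L_i\cap X_{v_i}\cap\overline\Delta,\quad x_i'\in L_i\cap X_{w_i},\quad y_i\in L_i^\perp\cap Y_{v_i},\quad y_i'\in L_i^\perp\cap Y_{w_i}.
\]
By Lemma~\ref{lem:xy}(a), $\ip{x_i}{y_j}<0$ and $\ip{x_i'}{y_j'}<0$ for $i\ne j$. In particular, neither $y_j$ nor $y_j'$ is a multiple of $b$. The space $L_j^\perp$ has dimension two and contains $b$, so $y_j'=\mu_jy_j+\nu_jb$ with $\mu_j\ne0$. Let $\sigma_j$ be the sign of $\mu_j$.

Since $X_{w_j}$ is open, $\sigma_jx_j'\notin\overline\Delta$. So one of the four facet forms $g$ of $\Delta$ satisfies $g(x_j)\le0<g(\sigma_jx_j')$. There are eight choices of a sign and a form, so three indices, say $1,2,3$, share the same $\sigma$ and $g$. For these indices, let $z_i$ be the convex combination of $x_i$ and $\sigma x_i'$ with $g(z_i)=0$.

For distinct $i,j\le3$ we have $\ip{\sigma x_i'}{y_j}=\ip{x_i'}{y_j'}/|\mu_j|<0$. Hence the $3\times3$ matrix with entries $a_{ij}=\ip{z_i}{y_j}$ has zero diagonal and negative entries elsewhere. Its determinant $a_{12}a_{23}a_{31}+a_{13}a_{21}a_{32}$ is negative. But $g$ is not a multiple of $b$, so $z_1,z_2,z_3$ lie in the two-dimensional space $b^\perp\cap g^\perp$. This is a contradiction.
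\end{proof}

\paragraph{Covering Pockets by Cells.}
We now construct the cells to which Lemma~\ref{lem:plane} will be applied. Pockets that meet too many cells are postponed to a later round, as in Chan's dynamic convex hull structure~\cite{C10}. Put $\Sigma_0(v)=\{v\}$.

\begin{lemma}\label{lem:cells}
For each hierarchy there is a family of cells with levels $1,\ldots,D$, and for each nontrivial pocket $v$ and each level $\alpha$ a set $\Sigma_\alpha(v)$ of at most $\rho$ cells of that level, such that:
\begin{itemize}
\item[(a)] the closures of the cells in $\Sigma_\alpha(v)$ cover $X_v$;
\item[(b)] a line meets $O(\log^3n)$ cells, and there are $O(\log^2n)$ cells of level $D$;
\item[(c)] for a cell $\Delta$ of level $\alpha$, the set $\nxt(\Delta)=\bigcup\{\Sigma_{\alpha-1}(v):\Delta\in\Sigma_\alpha(v)\}$ has size $\rho^{O(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use three known facts.
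\begin{enumerate}
\item Among $N=O(n)$ halfspaces in $\R^3$ one can choose a \emph{net} of $O((N/s)\log n)$, such that every point in more than $s$ of the halfspaces is in a chosen one~\cite{HW87}. For $s\ge N$ we take the empty net.
\item Open halfspaces cut off $O(Ns^2)$ subsets of size at most $s$ from $N$ points in $\R^3$~\cite{CS89}. By perturbation this also holds for degenerate sets and multisets.
\item A convex polytope of size $N=O(n)$ can be decomposed into $O(N)$ tetrahedra so that a line meets the interiors of $O(\log n)$ of them~\cite{CSh95}. To see this, apply inner steps and cut each $T_v\setminus B_v$ into $O(1)$ tetrahedra. By Lemma~\ref{lem:step}, a line meets at most two of these sets per step.
\end{enumerate}

Take any $m$ pockets of one step. One \emph{round} will handle at least half of them. Consider their $O(m)$ halfspaces from Lemma~\ref{lem:xy}(b). Work in an affine cross-section in which $K^+$ is contained in a tetrahedron. For each level $\alpha$, let $R_\alpha$ be a net for $s=\rho^\alpha$, and let $M_\alpha$ be the tetrahedron minus the halfspaces of $R_\alpha$. This is a convex polytope containing $K$. Decompose it as in fact~3, and let the resulting $O(1+|R_\alpha|)$ open tetrahedra be the cells of level $\alpha$. There is one cell of level $D$, since $R_D$ is empty.

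An open halfspace meets a cell if and only if it contains one of its vertices. So a cell of level $\alpha$ meets at most $4\rho^\alpha$ halfspaces, and each level has $O(m\log n)$ incidences between cells and halfspaces. Postpone a pocket if one of its halfspaces is in a net, or if its halfspaces together meet more than $\rho$ cells of some level. This postpones $O((m/\rho)\log n)$ pockets.

\emph{Link} two cells, possibly equal, if a halfspace of a remaining pocket meets both. Fix $\alpha>1$, and let $N=O(1+m\rho^{1-\alpha}\log n)$ be the number of cells of levels $\alpha$ and $\alpha-1$. A remaining halfspace contains at most $8\rho$ of their $4N$ vertices. By fact~2 there are $O(N\rho^4)$ links among these cells. Call a cell of level $\alpha$ \emph{crowded} if it has more than $\rho^6$ such links. If a crowded cell exists, then $N>\rho^6$, so the number of crowded cells is $O(N/\rho^2)=O(m\rho^{-1-\alpha}\log n)$. Postpone also every pocket with a halfspace that meets a crowded cell. Again this affects $O((m/\rho)\log n)$ pockets, so at most $m/2$ are postponed in total.

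For a surviving pocket $v$, let $\Sigma_\alpha(v)$ be the set of cells of level $\alpha$ that meet its halfspaces. The sets $X_u$ are disjoint and $v$ has no halfspace in a net, so $X_v\subset M_\alpha$. This proves~(a).

For (c), a cell of level $1$ is used by at most $4\rho$ pockets. Let $\alpha>1$, $\Delta\in\Sigma_\alpha(v)$, and $\Delta'\in\Sigma_{\alpha-1}(v)$. The halfspaces of $v$ share a nonempty open subset of $X_v$, so some $\Delta''\in\Sigma_\alpha(v)$ meets all of them. Then $\Delta$ is linked to $\Delta''$, and $\Delta''$ is linked to $\Delta'$. Neither $\Delta$ nor $\Delta''$ is crowded, so $|\nxt(\Delta)|\le\rho^{12}$.

Repeat with new cells for the postponed pockets. There are $O(\log n)$ rounds for each of the $O(\log n)$ steps, which gives~(b).
\end{proof}

For nontrivial pockets $u,v$ of different hierarchies, let $\lambda(u,v)$ be the smallest $\alpha\ge1$ such that $X_u$ overlaps a cell of $\Sigma_\alpha(v)$. If there is no such level, let $\lambda(u,v)=D+1$.

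\begin{lemma}\label{lem:known}
For any three hierarchies, each nontrivial pocket $u$ in them can be given a set $\known(u)$ of $\rho^{O(1)}$ cells and pockets such that the following holds. For $u,v$ in different hierarchies, $u\in\known(v)$ or $\Sigma_{\lambda(u,v)-1}(v)\subset\known(u)$.
\end{lemma}
\begin{proof}
Shrink all cells, and all pieces of the sets $X_u$, to closed homothetic copies inside them, preserving all overlaps. Suppose two such closed cones $C,C'$ overlap. Take an extreme ray of $C\cap C'$ or of $C\cap(-C')$. The smallest faces of the two cones that contain it span subspaces of $\R^4$ whose intersection has dimension one. So one of these faces has dimension at most two. Thus the line through an edge of one cone meets the other cone.

Assign each overlapping pair $(u,\Delta)$ to the member that owns such an edge. By Lemma~\ref{lem:cells}(b), a pocket is assigned $O(\log^3n)$ cells. A line meets at most two sets $X_u$ per step, so a cell is assigned $O(\log n)$ pockets.

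Let $\known(u)$ contain all cells of level $D$, the set $\nxt(\Delta)$ for every cell $\Delta$ assigned to $u$, and all pockets assigned to cells of $\Sigma_1(u),\ldots,\Sigma_D(u)$. The claim is clear if $\lambda(u,v)=D+1$. Otherwise $X_u$ overlaps a cell $\Delta\in\Sigma_{\lambda(u,v)}(v)$. If this pair is assigned to $\Delta$, then $u\in\known(v)$. If it is assigned to $u$, then $\Sigma_{\lambda(u,v)-1}(v)\subset\nxt(\Delta)\subset\known(u)$.
\end{proof}

The polar constructions, applied to the sets $Y_u$, give levels $\lambda^*(u,v)$ and sets $\known^*(u)$. The cells are fixed once for each hierarchy, so $\lambda$ and $\lambda^*$ do not depend on the choice of a third hierarchy.

\paragraph{Proof of Property~\ref{prop:dep}.}
Fix three hierarchies $J$. Initially, let $\dep_J(u)$ contain their six trivial pockets and, if $u$ is nontrivial, all pockets in $\known(u)\cup\known^*(u)$.

Consider a triple of nontrivial pockets, one from each hierarchy. Call it \emph{balanced} if, for each member $u$, the other two can be named $v,w$ so that $\lambda(u,v)=\lambda(w,v)$, and can also be named so that the same equality holds for $\lambda^*$. Call it \emph{unresolved} if it is balanced, one line threads all its members, and no member is in the initial set of another. We enlarge the sets $\dep_J$ to take care of the unresolved triples.

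Choose a threading line for every unresolved triple. By Lemma~\ref{lem:trap}, give each pocket one trap that contains all the lines chosen for it. By Lemma~\ref{lem:special}, each unresolved triple is threaded by a line $L$ that is special for the trap of one of its members $u$. Charge the triple to $u$.

Suppose that $L$ lies in a facet plane $b^\perp$ of this trap. Name the other members so that $\lambda(u,v)=\lambda(w,v)=\alpha$. Since the triple is unresolved, Lemma~\ref{lem:known} gives $\alpha>1$ and $\Sigma_{\alpha-1}(v)\subset\known(u)$. By Lemma~\ref{lem:cells}(a), $L\cap X_v$ meets the closure of some $\Delta\in\Sigma_{\alpha-1}(v)$. Since $\lambda(w,v)=\alpha$, the set $X_w$ does not overlap $\Delta$. Let the \emph{type} of the triple consist of the plane $b^\perp$, the cell $\Delta$, the step of $v$, and the step of $w$. For a fixed $u$ there are $\rho^{O(1)}$ types.

Among the triples of one type charged to $u$, choose a maximal family in which all $v$ are distinct and all $w$ are distinct. By Lemma~\ref{lem:plane} it has at most $16$ triples. Add its pockets $v$ and $w$ to $\dep_J(u)$. By maximality, every triple of this type charged to $u$ now has another member in $\dep_J(u)$.

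If $L$ passes through a vertex $p$ of the trap, then $L^\perp\subset p^\perp$, and we apply the polar argument with $\lambda^*$ and $\known^*$. In the end all sets have size $\rho^{O(1)}$. In every balanced triple threaded by a line, one member belongs to the set $\dep_J$ of another.

Finally, take $t$ labels of a segment. We may assume that it is one of the fixed segments $ab$. If one of the labels is trivial, we are done. If two of them have $X_u\cap X_v\ne\emptyset$, then $\lambda(u,v)=1$. By Lemma~\ref{lem:known} one of the two is in the set $\dep_J$ of the other, whichever third label we choose, and we are again done. Otherwise, by~(\ref{eq:cases}), the line of $ab$ threads at least $t-2$ of the labels, say $u_1,\ldots,u_{t-2}$. Color each pair $i<j$ by
\[
\bigl(\lambda(u_i,u_j),\ \lambda(u_j,u_i),\ \lambda^*(u_i,u_j),\ \lambda^*(u_j,u_i)\bigr).
\]
There are at most $(D+1)^4$ colors. If $t$ is large enough in terms of $D$, Ramsey's theorem gives a monochromatic triangle $i<j<l$. This triple is balanced: take $v=u_l$ when $u$ is $u_i$ or $u_j$, and take $v=u_i$ when $u=u_l$. So one of its members belongs to the set $\dep_J$ of another. \qed

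\section{Applications}
\paragraph{Segment and Line Intersection.}
A segment meets $P_j$ if and only if its label in $H(P_j)$ is inner. With each canonical set for the empty word, we store the list of polytopes that have an inner pocket in it. Lines and rays are first clipped to the bounding box. By Theorem~\ref{thm:main}, we can decide in $O(\log n)$ time whether a query meets any polytope, and report all $m$ polytopes that it meets in $O(\log n+m)$ time.

The structure of Theorem~\ref{thm:small} answers the decision query within its own time bound. For reporting, its lists may repeat a polytope up to $O(\log^Dk)$ times. To avoid this overhead when $m$ is large, split the polytopes into batches of $\lceil\log n\rceil$ and store each list as bit masks of its nonempty batches; this merges repetitions within a batch but does not remove them altogether. For this variant we therefore claim only that the answer is found within the stated time as a union of stored lists, which can be read in time proportional to their total length.

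\paragraph{Ray Shooting.}
A constant number of segment queries suffices, so parametric search is not needed.

\begin{theorem}\label{thm:ray}
Let $P_1,\ldots,P_k$ be possibly intersecting convex polytopes in $\R^3$ with $n$ facets in total. The first point of an arbitrary ray in $\bigcup_jP_j$ can be found in $O(\log n)$ time, using $O(n^{1+\eps}k^8)$ space and expected preprocessing time. For $k\ge2$ it can also be found in $O(\log n\,\log^{O(1/\eps)}k)$ time, using $O(n^{1+\eps}k^5)$ space.
\end{theorem}
\begin{proof}
Let $\omega_i$ be the word of $i$ letters $\inn$, and put $U_i=\bigcup_jP_j^{\omega_i}$. Then $U_D\subset\cdots\subset U_0=\bigcup_jP_j$. For $i<D$ and each group $G$ of $\omega_{i+1}$-pockets, collect the polytopes $T_v$ with $v\in\cand(u)$ for some outer pocket $u\in G$. They have constant complexity and are contained in $U_i$. Triangulate their boundaries and store them in the ray shooting structure of~\cite{BHO94}, which takes $O(m^{4+\delta})$ space and preprocessing time for $m$ triangles. Store the $O(k)$ boundary triangles of the polytopes $P_j^{\omega_D}$ in the same way. These structures fit within the stated bounds.

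Clip the query ray to a segment $ab$ in the bounding box. A query with the point $a$ tells us whether $a\in U_0$, in which case $a$ is the answer. Otherwise let $b_i$ be the first point of $ab$ in $U_i$, or $b$ if there is none. We find $b_D$ directly.

Suppose that $b_{i+1}$ is known. Run the search procedure on the segment $s$ from $a$ to a point infinitesimally before $b_{i+1}$. All tests are signs of linear forms, so this can be done symbolically. We obtain groups that cover the labels of $s$ among the $\omega_{i+1}$-pockets. Shoot the ray in the structures of these groups, and take the earliest of the points found and $b_{i+1}$.

We claim that this point is $b_i$. Every point found is in $U_i$, so none precedes $b_i$. If $b_i$ precedes $b_{i+1}$, then $b_i\in s\cap P_j^{\omega_i}$ for some $j$. The segment $s$ misses $P_j^{\omega_{i+1}}$, so its label $u$ in $H(P_j^{\omega_{i+1}})$ is outer, and $b_i\notin B_u$. The point $b_i$ lies in a pocket $v$ between $P_j^{\omega_{i+1}}$ and $P_j^{\omega_i}$. Hence $T_v\not\subset B_u$, that is, $v\in\cand(u)$. The structure of a group that covers $u$ therefore returns $b_i$. After $D$ iterations we know $b_0$.
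\end{proof}

\paragraph{Polyhedra with Few Reflex Edges.}
A polyhedron with $n$ edges, of which $r\ge1$ are reflex, can be partitioned into $O(r^2)$ convex pieces with $O(n)$ facets each~\cite{Ch84}. By Theorem~\ref{thm:ray}, the first point at which a ray meets such a solid can be found in $O(\log n)$ time with $n^{1+\eps}(r+1)^{O(1)}$ space.

\end{document}
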